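\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage{algorithm,algorithmicx}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1:}}
\DeclareMathOperator{\curl}{curl}

\title{Artificial boundary conditions with the exact central limit rate\\ for random elliptic media in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A neutral charge of size $\ell$ sits in an infinite random conductor with unit range of dependence, and the conductor is known only in a box of size $L$. We construct an artificial boundary condition that recovers the field near the charge with an error of order $(\ell/L)^dL^{-d/2}$. This holds in every dimension $d\ge2$, with no loss in the exponent and no logarithm. The algorithms of Lu and Otto \cite{LO} and of Lu, Otto and Wang \cite{LOW} lose a small power of $L$ and are limited to low dimensions.

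The boundary condition is a time average of one solution of the wave equation. It involves no corrector, multipole or homogenized coefficient, and its accuracy comes from Newton's shell theorem. We also find the exact asymptotics of the smallest error that any algorithm can achieve. It follows that our rate is optimal for every ensemble whose homogenization commutator has a nonzero scaling limit.
\end{abstract}
\tableofcontents

\section{Introduction and Main Results}

Let $d\ge2$, and let the conductivity of a medium filling $\R^d$ be a measurable field $a$ of symmetric matrices with $\lambda\Id\le a\le\Id$, where $\lambda>0$. A square-integrable dipole density $g$, supported in the ball $B_\ell$, carries the neutral charge $\nabla\cdot g$. Its field $\nabla u\in L^2(\R^d)$ is determined by
\begin{equation}\label{eq:u}
-\nabla\cdot a\nabla u=\nabla\cdot g\quad\text{in }\R^d.
\end{equation}
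The model case is
\begin{equation}\label{eq:g}
g=\hat g(\cdot/\ell),\qquad \hat g\in C_c^\infty(B_1)^d,\qquad \bar g:=\int\hat g .
\end{equation}

Throughout, $a$ is drawn from a stationary ensemble $\langle\cdot\rangle$ of unit range: its restrictions to two sets more than a unit apart are independent. The task is to predict $\nabla u$ near the charge from the restriction of $a$ to $Q_{2L}:=(-2L,2L)^d$. Homogeneous Dirichlet conditions leave an error of order $(\ell/L)^d$, the size of a dipole field at distance $L$. The unknown medium at that distance consists of about $L^d$ independent pieces, so one may hope to gain the central limit factor $L^{-d/2}$, and no more. The following is known. Here $\omega_R:=R^{-d}\omega(\cdot/R)$ for a fixed $\omega\in C_c^\infty(B_1)$ with $\int\omega=1$.

\begin{theorem}[{\cite[Theorem 2]{LO}, \cite[Theorems 1.1 and 1.2]{LOW}}]\label{thm:known}
Let $g$ be as in \eqref{eq:g}.

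\emph{(i)} For a class of ensembles built from a Poisson point process there are $R$ and $C$ such that
\begin{equation}\label{eq:lower}
\Big\langle\Big|\int\omega_R\nabla u-\Big\langle\int\omega_R\nabla u\ \Big|\ a_{|Q_{2L}}\Big\rangle\Big|^2\Big\rangle^{\frac12}\ge\frac{|\bar g|}{C}\Big(\frac\ell L\Big)^dL^{-\frac d2}\qquad\text{for }C\le\ell\le\frac LC.
\end{equation}

\emph{(ii)} Let $d=3$, $\beta<\frac32$ and $C\le\ell\le L/C$. There are an algorithm that reads only $a_{|Q_{2L}}$ and a random radius $r_{**}$ with $\langle\exp(r_{**}^\beta)\rangle\le C$ with the following property. Conditionally on $\ell\ge r_{**}$, with probability at least $1-\exp(-L^{1/C})$, the root mean square error in $\nabla u$ on $B_R$ is at most $C(\ell/L)^d(r_{**}/L)^\beta$ for all $R\in[r_{**},L]$.
\end{theorem}

For $d=2$ the analogue of (ii) holds with $\beta<1$ \cite{LO}. It is remarked in \cite{LOW} that the method there gives any $\beta<2$ when $d\ge4$, and the optimal algorithm for $d\ge5$ is left open. So the upper and lower bounds do not meet in any dimension, and for $d\ge5$ they differ by a fixed power of $L$. Algorithm \ref{alg} closes both gaps.

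Fix a smooth radial function $\rho$, supported in the shell $\{\frac12\le|x|\le1\}$, with $\int\rho=1$, and put
\begin{equation}\label{eq:kappa}
\kappa(t):=\int_{\R^{d-1}}\rho(t,x')\ud x',\qquad \theta:=\frac{\sqrt\lambda}{16}.
\end{equation}
For $d=3$, $\kappa$ can be any smooth even function of integral one that is supported in $[-1,1]$ and constant on $[-\frac12,\frac12]$.

\begin{algorithm}[ht]
\caption{Boundary data $u_L$ and approximate solution $u^{(L)}$}\label{alg}
\begin{algorithmic}[1]
\State For $0\le t\le L$, solve the wave equation
\[
\partial_t^2v-\nabla\cdot a\nabla v=\nabla\cdot g\ \text{ in }Q_{2L},\qquad v=0\ \text{ on }\partial Q_{2L},\qquad v(0)=\partial_tv(0)=0.
\]
\State Average in time: $\displaystyle u_L:=2\int_0^1\kappa(t)\,v(Lt)\ud t$.
\State Solve $-\nabla\cdot a\nabla u^{(L)}=\nabla\cdot g$ in $B_{\theta L}$, with $u^{(L)}=u_L$ on $\partial B_{\theta L}$.
\end{algorithmic}
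\end{algorithm}

We measure random variables by $\|X\|_s:=\sup_{p\ge1}p^{-1/s}\langle|X|^p\rangle^{1/p}$. A bound on this norm amounts to a tail $\exp(-t^s/C)$.

\begin{theorem}\label{thm:main}
Let $d\ge2$. There are constants $\gamma>0$ and $C$, a random radius $r_*\ge1$, and for each $L\ge C$ random variables $\mathcal X_L,\cY_L$, such that the following holds almost surely. For all $\ell,R\in[1,\theta L]$, all $g\in L^2$ supported in $B_\ell$, and both $w=u_L$ and $w=u^{(L)}$,
\begin{equation}\label{eq:main}
\Big(\fint_{B_R}|\nabla(w-u)|^2\Big)^{\frac12}\le(\mathcal X_L+L^{-\gamma}\cY_L)\Big(1+\frac{r_*}R\Big)^{\frac d2}\Big(1+\frac{r_*}\ell\Big)^{\frac d2}\Big(\frac\ell L\Big)^dL^{-\frac d2}\Big(\fint_{B_\ell}|g|^2\Big)^{\frac12}.
\end{equation}
Moreover $\|\cY_L\|_\gamma\le C$, and $\|\mathcal X_L\|_s+\|r_*^{d/2}\|_s\le C_s$ for every $s<2$. The constants depend only on $d,\lambda,\rho$, and on $s$ where indicated.
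\end{theorem}

For $g$ as in \eqref{eq:g}, the error is therefore $O((\ell/L)^dL^{-d/2})$ in every $L^p$ of the ensemble, without conditioning. Also, for any $\beta<\frac d2$, outside an event of probability $C\exp(-L^{1/C})$ it is at most $C(\ell/L)^dL^{-\beta}$ for all $\ell,R\in[r_*,\theta L]$. In one respect Theorem \ref{thm:known}(ii) gives more: it allows $R$ up to $L$, whereas we need $R\le\theta L$. That is, the ratio between the known region and the region in which we solve depends here on $\lambda$.

Lu, Otto and Wang expect \eqref{eq:lower} to hold for generic ensembles. Our second theorem decides this for large $R$. Let $\phi_i$ be the first-order correctors, $a_h$ the homogenized coefficient, and $G_h$ the fundamental solution of $-\nabla\cdot a_h\nabla$. The homogenization commutator of \cite{DGO} is the centered stationary matrix field
\[
\Xi e_i:=(a-a_h)(e_i+\nabla\phi_i).
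\]
By \cite[Theorem 2]{GO}, $L^{d/2}\Xi(L\,\cdot)$ converges in law to a Gaussian white noise. We denote its covariance tensor by $\cQ$.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and let $g$ be as in \eqref{eq:g}. Let $\ell,R,L\to\infty$ in such a way that $(\ell+R)/L\to0$, and set $\mathcal N:=(L/\ell)^dL^{d/2}$. Then $\mathcal N\int\omega_R\nabla(u-u_L)$ converges in law to a centered Gaussian vector, and
\begin{equation}\label{eq:V}
\mathcal N^2\Big\langle\Big|\int\omega_R\nabla u-\Big\langle\int\omega_R\nabla u\ \Big|\ a_{|Q_{2L}}\Big\rangle\Big|^2\Big\rangle\longrightarrow V:=\sum_{i=1}^d\int_{\R^d\setminus Q_2}\Theta_i:\cQ\,\Theta_i,
\end{equation}
where $\Theta_i:=(\nabla^2G_h\,e_i)\otimes(\nabla^2G_h\,\bar g)$. We have $V>0$ if and only if $\cQ\ne0$ and $\bar g\ne0$.
\end{theorem}

Thus, for every ensemble with $\cQ\neq0$, \eqref{eq:lower} holds for all $\ell,R\in[C,L/C]$. If also $\bar g\ne0$, Algorithm \ref{alg} is within a constant factor of the best predictor in mean square, even among predictors that know the ensemble. All our results concern the continuum equations; discretization is not treated.

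\subsection*{Related Works}

The problem was posed in \cite{LO}. The algorithms of \cite{LO,LOW} compute correctors and insert them into the multipole expansion of Bella, Giunti and Otto \cite{BGO}. Clozeau and Wang \cite{CW} extend the analysis to correlated Gaussian media for $d\in\{2,3\}$, again with a loss in the exponent.

Arjmand and Runborg \cite{AR} introduced time averages of the wave equation to remove the boundary error from cell problems in periodic homogenization. Arjmand and Marttala \cite{AM} treat whole-space problems by an exponential regularization. Writing functions of an operator as superpositions of waves goes back at least to \cite{CGT}, and Bauerschmidt \cite{B} used it to split Green's functions into pieces of finite range. Our $u_L$ is a truncation of this type. What we add is the choice of filter \eqref{eq:kappa}, for which the deterministic part of the error vanishes to all orders, and the analysis of the random part.

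From quantitative homogenization we use first-order results of Gloria and Otto \cite{GO} and of Armstrong, Kuusi and Mourrat \cite{AKM}, and large-scale regularity \cite{AS,GNO}. These are stated in Appendix \ref{app:input}. The principle that $\Xi$ governs fluctuations is due to Duerinckx, Gloria and Otto \cite{DGO}. Higher-order correctors are estimated in \cite{Gu,DO} by functional inequalities, and second-order correctors in \cite{LOW} for finite range ensembles. Our hierarchy is a truncated relative of the Taylor--Bloch expansions of \cite{BG,DGR}. Its splitting into local pieces follows the semigroup approach of \cite{GO,LOW}.

\section{Ideas Behind the Algorithm}

We write $A:=-\nabla\cdot a\nabla$ and $A_h:=-\nabla\cdot a_h\nabla$, both self-adjoint on $L^2(\R^d)$, and recall that $\lambda\Id\le a_h\le\Id$. Repeated coordinate indices are summed. Constants in $\lesssim$ depend on $d$, $\lambda$ and on the fixed functions and exponents involved.

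\subsection{Screening Charges and the Shell Theorem}

Define $P(\mu):=\int\kappa(t)\cos(t\sqrt\mu)\ud t$. By \eqref{eq:kappa}, $P(|\xi|^2)$ is the Fourier transform of $\rho$. So $P$ is entire, $P(0)=1$, and $P$ and its derivatives decay rapidly on $[0,\infty)$.

Since $a\le\Id$, waves travel with speed at most one. The wave in Algorithm \ref{alg} therefore never reaches $\partial Q_{2L}$, and equals the whole-space solution $A^{-1}(1-\cos(t\sqrt A))\nabla\cdot g$. Hence
\begin{equation}\label{eq:uL}
u_L=\frac{1-P(L^2A)}{A}\,\nabla\cdot g .
\end{equation}
Thus $u-u_L$ is the potential of the screening charge $P(L^2A)\nabla\cdot g$. In a constant medium, $P(L^2A)$ spreads each point charge over ellipsoidal shells adapted to that medium. By Newton's theorem these create no field inside, and the algorithm is exact.

For a general medium we sum over dyadic scales. Since $A^{-1/2}\nabla\cdot g\in L^2$ and $\ker A=0$, the spectral theorem gives $\nabla u_L\to\nabla u$ in $L^2$. Therefore
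\begin{equation}\label{eq:dyadic}
\nabla(u-u_L)=\sum_{j\ge0}\nabla(u_{2^{j+1}L}-u_{2^jL}),\qquad u_{2L}-u_L=L^2F_0(L^2A)\nabla\cdot g,
\end{equation}
where $F_0(\mu):=(P(\mu)-P(4\mu))/\mu$.

Call a Schwartz function $F$ on $\R$ \emph{admissible} if the inverse Fourier transform $K$ of $F(|\xi|^2)$ is constant in $B_{1/2}$. After an irrelevant cut-off on the negative axis, $F_0$ is admissible. Indeed its $K$ is smooth and radial, and $-\Delta K=\rho-2^{-d}\rho(\cdot/2)$ vanishes in $B_{1/2}$.

Higher-order homogenization will produce operators $\partial^\alpha F^{(j)}(A_h)$ with coefficients that we do not know. The next lemma is the reason why they need not be computed.

\begin{lemma}\label{lem:shell}
Let $F$ be admissible. In $B_{8\theta}$, the convolution kernel of $F(A_h)$ is a constant $c_F$, and that of $\partial^\alpha F^{(j)}(A_h)$ vanishes whenever $|\alpha|>2j$. Moreover $\mu F(\mu)$ is admissible and $c_{\mu F}=0$.
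\end{lemma}

\subsection{The Commutator and the Leading Error}

What remains of the error is random. To leading order it is the linear response of $F(A_h)$ to the perturbation of $a_h$ by $\Xi$. Write $F[\mu,\mu']:=\frac{F(\mu)-F(\mu')}{\mu-\mu'}$. Let $J_F(p,q)$ be the inverse Fourier transform on $\R^{2d}$ of $F[\xi\cdot a_h\xi,\,\xi'\cdot a_h\xi']$, and set
\[
\Gamma_F:=\nabla_p\otimes\nabla_qJ_F,\qquad \cK_{F,L}(x,y):=\int\Xi(Lx'):\Gamma_F(x'-x,x'-y)\ud x'\quad(x,y\in B_{3\theta}).
\]

\begin{lemma}\label{lem:Gamma}
Let $F$ be admissible. On the strip $\{|p-q|<6\theta\}$ the distribution $\Gamma_F$ is a smooth function, all of whose derivatives are bounded and rapidly decaying. For $L\ge1$, $j\ge0$ and $s<2$,
\begin{equation}\label{eq:K}
\big\|\,\|\cK_{F,L}\|_{C^j(B_{3\theta}\times B_{3\theta})}\big\|_s\lesssim L^{-\frac d2}.
\end{equation}
\end{lemma}

Both theorems follow from the description of a single dyadic step.

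\begin{proposition}\label{prop:step}
There are $\gamma>0$ and, for $L\ge C$, random variables $\cY'_L$ with $\|\cY_L'\|_\gamma\lesssim1$ such that, for all $\ell,R,g$ as in Theorem \ref{thm:main} and $x\in B_{\theta L}$,
\[
\nabla(u_{2L}-u_L)(x)=-\frac{e_i+\nabla\phi_i(x)}{L^d}\int(\partial_{x_i}\partial_{y_k}\cK_{F_0,L})\Big(\frac xL,\frac yL\Big)\,g(y)\cdot(e_k+\nabla\phi_k(y))\ud y+\mathcal R_L(x),
\]
where
\[
\Big(\fint_{B_R}|\mathcal R_L|^2\Big)^{\frac12}\le\cY_L'\,L^{-\frac d2-\gamma}\Big(\frac\ell L\Big)^d\Big(\fint_{B_\ell}|g|^2\Big)^{\frac12}.
\]
\end{proposition}

\section{Strategy of the Proof}\label{sec:strategy}

We expand the kernel of $F(L^2A)$, in a weak topology, one full power of $L$ beyond the central limit scale. The term of order $L^{-d/2}$ is explicit and obeys the sharp bound \eqref{eq:K}. In every other estimate we can then afford to lose a small power of $L$.

\subsection{Local Random Fields}

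From now on, except in the proofs of the two theorems and of Lemma \ref{lem:Gamma}, lengths are measured in units of $L$. We set $\e:=1/L$ and write $a$, $\Xi$, $(\phi,\sigma)$, $\cK_F$ for $a(\cdot/\e)$, $\Xi(\cdot/\e)$, $\e(\phi,\sigma)(\cdot/\e)$, $\cK_{F,L}$. Here $\sigma$ is the flux corrector of Appendix \ref{app:input}.

For a random $X$ and a deterministic $c$, both depending on $\e$, we write
\[
X\prec c\quad\text{if for every $\delta>0$ there are $s>0$ and $C$ such that }\|X\|_s\le C\e^{-\delta}c .
\]
Here $s$ and $C$ must be uniform in $\e$ and in all running scales, points, test functions and spectral parameters. By Appendix \ref{app:norm}, this relation is stable under products, integrals, sums of $O(\log\frac1\e)$ terms, and maxima of $\e^{-C}$ terms.

For a test function $\zeta$ let $\zeta_r:=r^{-d}\zeta(\cdot/r)$ and $|\zeta|_M:=\sup_x(1+|x|)^M\sum_{j\le M}|\nabla^j\zeta(x)|$. For a field $f$ and a vector field $E$ let
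\[
[f]_r:=\Big(\int r^{-d}\big(1+\tfrac{|x|}r\big)^{-2d}|f(x)|^2\ud x\Big)^{\frac12},\qquad [E]_r^*:=[(E,\ r\curl E,\ r\nabla\cdot aE)]_r .
\]
For $r\le R$ we have $[f]_r\le(R/r)^{d/2}[f]_R$. If $f$ is stationary, Minkowski's inequality also gives
\begin{equation}\label{eq:mono}
\|[f]_R\|_s\lesssim\|[f]_r\|_s\lesssim\Big\|\Big(\fint_{B_r}|f|^2\Big)^{\frac12}\Big\|_s\lesssim\|f(0)\|_s .
\end{equation}

\begin{definition}
A stationary field is \emph{strictly $r$-local} if its restriction to any open set is a function of the restriction of $a$ to the $r$-neighborhood of that set. For $r\in[\e,1]$, a stationary field $f$ is \emph{$r$-local} if $[f]_r\prec\e^{-C}$ for some $C$ and if, for all $\delta>0$ and $N$, there is a strictly $C_{\delta,N}\e^{-\delta}r$-local field $f'$ with $[f-f']_r\prec\e^N$.
\end{definition}

Locality is preserved when $r$ is increased, and when $f$ is multiplied by $a$ or by a deterministic number of size at most $\e^{-C}$. Functions of $A$ preserve it as well.

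\begin{lemma}\label{lem:calc}
Suppose $\tau\mapsto m(\tau^2)$ is smooth on $\R$ with $|\partial_\tau^jm(\tau^2)|\le C_j(1+\tau^2)^{-1}$ for all $j$. For $0<r'\le r$ consider
\[
\mathcal T(f,g):=(w,r'\nabla w),\qquad w:=m(r'^2A)(f+r'\nabla\cdot g).
\]
Then $[\mathcal T(f,g)]_r\lesssim[(f,g)]_r$, so that $\mathcal T$ extends by density from $L^2$ to square-integrable stationary fields. For $r\in[\e,1]$ it maps $r$-local fields to $r$-local fields.
\end{lemma}

We use two kinds of cancellation. One is the central limit scaling. The other is the gain of a factor $\e$ in averages of $(a-a_h)E$, the mechanism behind the commutator in \cite{DGO,GO}.

\begin{lemma}\label{lem:cancel}
Let $\e\le r\le R\le1$ and let $\zeta$ be a deterministic Schwartz function with $|\zeta|_{2d}\le1$.
\begin{itemize}
\item[(a)] If $f$ is $r$-local and $[f]_r\prec1$, then $\int\zeta_R(f-\langle f\rangle)\prec(r/R)^{d/2}$.
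\item[(b)] If $E$ is any random vector field with $[E]_R^*\prec1$, then $\int\zeta_R\cdot(a-a_h)E\prec\e/R$.
\item[(c)] If $E$ is $r$-local and $[E]_r^*\prec1$, then $\int\zeta\cdot\big((a-a_h)E-\langle(a-a_h)E\rangle\big)\prec\e\,r^{d/2-1}$.
\end{itemize}
\end{lemma}

The next lemma is a variant, with a small loss, of semigroup estimates in \cite[Section 4.2]{LOW} and \cite[Chapter 9]{AKM}. The loss permits a short proof in all dimensions.

\begin{lemma}\label{lem:decay}
Let $\e\le r\le R\le1$. If $f$ is $r$-local, $\langle f\rangle=0$ and $[f]_r\prec1$, then $[e^{-R^2A}f]_R\prec(r/R)^{d/2}$.
\end{lemma}

\subsection{Truncated Correctors of All Orders}

Correctors enter only the proof, so they may depend on $L$. We truncate them at the macroscopic scale, which makes them stationary at every order.

To organize them, consider polynomials in commuting variables $D=(D_1,\dots,D_d)$ and $z$ whose coefficients are stationary fields. We give $D_i$ degree one and $z$ degree two. Gradients, expectations, bounds and locality refer to the coefficients. When such a polynomial $b$ is applied to a smooth function $U$, the variable $D_i$ acts as $\partial_i$ on $U$ alone. Thus $\nabla(bU)=(\nabla b+Db)U$. Let $\mathcal D$ be the set of powers of two in $[\e,1]$.

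\begin{proposition}\label{prop:hier}
For $k\ge0$ and $r\in\mathcal D$ there are polynomials $b_r^k$, homogeneous of degree $k$, with the following properties. Put
\[
E_r^k:=\nabla b_r^{k+1}+Db_r^k,\qquad f_r^k:=D\cdot aE_r^k+zb_r^k,\qquad f_r^{-1}:=0,
\]
and let $b^k,E^k,f^k$ denote the sums over $r\in\mathcal D$.
\begin{itemize}
\item[(i)] The fields $b_r^k,\nabla b_r^k,E_r^k,f_r^k$ are $r$-local, and $[(b_r^k,r\nabla b_r^k,f_r^k)]_r+[E_r^k]_r^*\prec r^k(\e/r)^{d/2}$.
\item[(ii)] $-\nabla\cdot aE^k=f^{k-1}-\langle f^{k-1}\rangle-\mathfrak e^k$, where $[\mathfrak e^k]_1\prec\e^{d/2}$.
\item[(iii)] $b^0=1$ and $E^0=(e_i+\nabla\phi_i-\nabla\phi_i^>)D_i$, where the $\nabla\phi_i^>$ are stationary and $[\nabla\phi_i^>]_1^*\prec\e^{d/2}$.
\end{itemize}
\end{proposition}

By the De Giorgi--Nash--Moser theory, $(1+A)^{-N}$ maps $L^2$ into bounded H\"older functions for some $N=N(d)$. Factoring this operator out on both sides shows that $F(A)$ has a continuous symmetric kernel, bounded by a deterministic constant. For admissible $F$, let $H_F$ be this kernel minus $c_F$. By Lemma \ref{lem:shell},
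\begin{equation}\label{eq:AH}
A_xH_F=A_yH_F=H_{\mu F}.
\end{equation}
The following is the central estimate of the paper.

\begin{proposition}\label{prop:weak}
There is $M=M(d)$ such that, for admissible $F$ and deterministic $\zeta,\zeta'\in C_c^\infty(B_{3\theta})$,
\[
\iint\zeta'(x)\,(H_F-\cK_F)(x,y)\,\zeta(y)\ud x\ud y\prec\e^{\frac d2+1}|\zeta|_M|\zeta'|_M .
\]
\end{proposition}

\subsection{From Weak to Strong Estimates}

The last lemma recovers gradients on the microscale from mesoscopic averages. Let $\square$ range over the cubes of the grid $\e\Z^d$ that meet $B_\theta$, and set
\[
\|E\|_{\infty,2}:=\max_\square\Big(\fint_\square|E|^2\Big)^{\frac12},\qquad\|g\|_{1,2}:=\sum_\square\e^d\Big(\fint_\square|g|^2\Big)^{\frac12},
\]
\[
T_rw:=(e_i+\nabla\phi_i)\,(\omega_r*\partial_iw),\qquad \mathsf N(w):=\sup_{B_{2\theta}}|w|+\sup_{B_{2\theta}}|Aw| .
\]

\begin{lemma}\label{lem:reg}
Let $\e$ be small and $\sqrt\e\le r\le\theta^2/4$. There is a random variable $\cY\prec1$ such that $\|e_i+\nabla\phi_i\|_{\infty,2}\le\cY$ and, for all $w\in H^1(B_{2\theta})$,
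\[
\|\nabla w\|_{\infty,2}\le\cY\,\mathsf N(w),\qquad\|\nabla w-T_rw\|_{\infty,2}\le\cY\,r^{\frac14}\,\mathsf N(w).
\]
\end{lemma}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Let $r_*$ be the minimal radius of (I4) in Appendix \ref{app:input}. For all $R>0$ it gives
\[
\fint_{B_R}|e_i+\nabla\phi_i|^2\lesssim(1+r_*/R)^d .
\]
Apply Proposition \ref{prop:step} at the scales $2^jL$, use the Cauchy--Schwarz inequality in $y$, and sum according to \eqref{eq:dyadic}. This yields \eqref{eq:main} for $w=u_L$ with
\[
\mathcal X_L:=C\sum_{j\ge0}2^{-\frac{3jd}2}\,(2^jL)^{\frac d2}\|\cK_{F_0,2^jL}\|_{C^2},\qquad\cY_L:=C\sum_{j\ge0}2^{-\frac{3jd}2}\cY'_{2^jL}.
\]
The bound on $\mathcal X_L$ follows from \eqref{eq:K}.

The function $u^{(L)}-u$ is $a$-harmonic in $B_{\theta L}$ and has the boundary values of $u_L-u$. So its energy there is at most that of $u_L-u$. If $r_*\le\theta L$, the Lipschitz estimate in (I4) takes us from $B_{\theta L}$ to $B_R$ at the cost of a factor $C(1+r_*/R)^{d/2}$. If $r_*>\theta L$, we lose the volume factor $(\theta L/R)^{d/2}$, and $(\theta L/R)(1+r_*/(\theta L))\le2r_*/R$. In both cases \eqref{eq:main} follows for $w=u^{(L)}$. \qed

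\subsection{Proof of Theorem \ref{thm:sharp}}

Let $Y_L(\zeta):=L^{d/2}\int\zeta:\Xi(L\,\cdot)$. Here $o(1)$ refers to the $L^2$ norm of the ensemble.

\step1 the Gaussian limit. By (I1) and integration by parts, $\int\omega_R\nabla\phi_i$ and $\ell^{-d}\int g\cdot\nabla\phi_k$ tend to zero in every $L^p$. By \eqref{eq:K} with three derivatives, we may freeze the kernel in Proposition \ref{prop:step} at $(0,0)$. Both errors are uniform over the scales $2^jL$. So \eqref{eq:dyadic} gives
\begin{equation}\label{eq:lead}
\mathcal N\int\omega_R\,\partial_i(u-u_L)=\sum_{j\ge0}Y_L(\zeta_i^j)+o(1),\qquad\zeta_i^j(x):=-4^{-jd}\,\bar g_k\,(\partial_{p_i}\partial_{q_k}\Gamma_{F_0})(2^{-j}x,2^{-j}x).
\end{equation}
The $\zeta_i^j$ are Schwartz functions. By (I2) at scale $2^jL$,
\[
\langle Y_L(\zeta_i^j)^2\rangle^{1/2}+\|\zeta_i^j\|_{L^2}\lesssim2^{-3jd/2},
\]
so the series may be truncated uniformly in $L$. Convergence in law now follows from (I2) and the Cram\'er--Wold device.

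\step2 we show that $\sum_j\zeta_i^j(x)=\Theta_i(x)$ for $|x|>1$. With $F_j(\mu):=4^jF_0(4^j\mu)$, scaling gives $\zeta_i^j(x)=-\bar g_k(\partial_{p_i}\partial_{q_k}\Gamma_{F_j})(x,x)$. Moreover
\[
\sum_{j<N}F_j(\mu)=\frac1\mu-S(\mu)-\Phi_N(\mu),\qquad S(\mu):=\frac{1-P(\mu)}\mu,\quad\Phi_N(\mu):=\frac{P(4^N\mu)}\mu .
\]
For $0<\mu'<\mu$, the quantity $\mu\mu'\Phi_N[\mu,\mu']$ equals $\nu'P[\nu,\nu']-P(\nu')$, where $(\nu,\nu')=4^N(\mu,\mu')$. It is uniformly bounded and tends to zero as $N\to\infty$. The divided difference of $1/\mu$ is $-1/(\mu\mu')$. Hence, as tempered distributions,
\[
\sum_{j\ge0}\nabla_p^2\nabla_q^2J_{F_j}=-\nabla^2G_h(p)\otimes\nabla^2G_h(q)-\nabla_p^2\nabla_q^2J_S .
\]
On the strip of Lemma \ref{lem:Gamma} the series converges uniformly. Now $S$ is a superposition of the functions $w_t(\mu):=\sin(t\sqrt\mu)/\sqrt\mu$ with $0\le t\le1$, and Duhamel's formula reads
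\[
w_t[\mu,\mu']=-\int_0^tw_{t-t'}(\mu)\,w_{t'}(\mu')\ud t' .
\]
By finite speed of propagation, $J_S$ is supported in $\bar B_1\times\bar B_1$. The claim follows on setting $p=q=x$.

\step3 the conditional variance. We first show that, for $\zeta\in C_c^\infty$, $Y_L(\zeta)$ equals up to $o(1)$ a centered function of $a$ in the $L^{3/4}$-neighborhood of $L\operatorname{supp}\zeta$. In the units of Section \ref{sec:strategy}, Proposition \ref{prop:hier}(iii) says
\[
\Xi D=\sum_{r\in\mathcal D}(a-a_h)E_r^0+(a-a_h)\nabla\phi_i^>D_i .
\]
Center each term and test with $\zeta$. By Lemma \ref{lem:cancel}(c) and (b), the terms with $r>\sqrt\e$ and the last term contribute $\prec\e^{(d+1)/2}$. The other terms are $\sqrt\e$-local, which proves the assertion.

Let $\Pi X:=X-\langle X\mid a_{|Q_{2L}}\rangle$. Split a Schwartz function as $\zeta=\zeta'+\zeta''+\zeta'''$, with $\zeta'\in C_c^\infty(Q_2)$, $\zeta''\in C_c^\infty(\R^d\setminus\bar Q_2)$ and $\|\zeta'''\|_{L^2}$ as small as we wish. By the above and the unit range,
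\[
\Pi Y_L(\zeta')=o(1),\qquad \Pi Y_L(\zeta'')=Y_L(\zeta'')+o(1).
\]
By (I2), $\lim\langle Y_L(\zeta''')^2\rangle\lesssim\|\zeta'''\|_{L^2}^2$. Therefore
\[
\langle(\Pi Y_L(\zeta))^2\rangle\to\int_{\R^d\setminus Q_2}\zeta:\cQ\zeta .
\]
Since $\Pi\int\omega_R\nabla u_L=0$, \eqref{eq:V} follows from \eqref{eq:lead} and Step 2.

\step4 positivity. Clearly $V=0$ if $\cQ=0$ or $\bar g=0$. Suppose $\bar g\ne0$ and $V=0$. As $\cQ$ is positive semidefinite and $\Theta_i$ is homogeneous, $\Theta_i(x)\in\ker\cQ$ for all $i$ and all $x\ne0$. After a linear change of variables, $\nabla^2G_h(x)$ is a nonzero multiple of $|x|^2\Id-d\,x\otimes x$. This matrix is invertible, so $\ker\cQ$ contains $e\otimes\nabla^2G_h(x)\bar g$ for every vector $e$.

It remains to see that the vectors $\nabla^2G_h(x)\bar g$ span $\R^d$. A vector $e'$ orthogonal to all of them satisfies, in the new variables, $|x|^2e'\cdot\bar g=d\,(x\cdot e')(x\cdot\bar g)$ for all $x$. Taking $x\perp\bar g$ gives $e'\cdot\bar g=0$, and then $e'=0$. Hence $\cQ=0$. \qed

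\subsection{Proof of Lemmas \ref{lem:shell} and \ref{lem:Gamma}}

\emph{Lemma \ref{lem:shell}.} Let $K_j$ be the inverse Fourier transform of $F^{(j)}(|\xi|^2)$. From $\nabla_\xi F^{(j)}(|\xi|^2)=2\xi F^{(j+1)}(|\xi|^2)$ we get $2\nabla K_{j+1}=xK_j$. By induction, $K_j$ is a polynomial of degree at most $2j$ in $B_{1/2}$. The kernel of $F^{(j)}(A_h)$ is $(\det a_h)^{-1/2}K_j(a_h^{-1/2}x)$, so it is such a polynomial in $B_{\sqrt\lambda/2}=B_{8\theta}$. Finally, $\mu F$ corresponds to $-\Delta K_0$, which vanishes in $B_{1/2}$. \qed

\medskip\noindent\emph{Lemma \ref{lem:Gamma}.} Put $\tilde F:=(1+\mu)^{2N}F$. The Leibniz rule for divided differences, applied to the product $(1+\mu)^{-N}\tilde F\,(1+\mu)^{-N}$, gives
\[
F[\mu,\mu']=\frac{\tilde F[\mu,\mu']}{(1+\mu)^N(1+\mu')^N}-\sum_{k=1}^N\Big(\frac{(1+\mu')^{k-1}F(\mu')}{(1+\mu)^k}+\frac{(1+\mu)^{k-1}F(\mu)}{(1+\mu')^k}\Big).
\]
All derivatives of $\tilde F[\mu,\mu']$ are bounded. For large $N$, the first term therefore contributes to $\Gamma_F$ a function on $\R^{2d}$ with any prescribed finite order of smoothness and decay.

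The first summand in the parentheses contributes $\nabla\mathcal B(p)\otimes\nabla K'(q)$. Here $\mathcal B$ is the kernel of $(1+A_h)^{-k}$, and $K'$ is a Schwartz function that is constant in $B_{8\theta}$. This product vanishes unless $|q|\ge8\theta$, which on the strip forces $|p|>2\theta$. There $\mathcal B$ is smooth and its derivatives decay exponentially. The other summand is symmetric.

It follows from (I2) that each derivative of $\cK_{F,L}$ at each point is $\lesssim L^{-d/2}$ in $\|\cdot\|_s$. The embedding $W^{2d+1+j,1}\subset C^j$ and the triangle inequality give \eqref{eq:K}. \qed

\subsection{Proof of Proposition \ref{prop:step}}

\step1 we show that, for every admissible $F$ and every $t\in[2\theta,3\theta)$,
\begin{equation}\label{eq:Hsup}
\sup_{B_t\times B_t}|H_F|\prec\e^{\frac d2}.
\end{equation}
We may assume that $\e$ is small in terms of $t$. Let a superscript $r$ denote convolution with $\omega_r\otimes\omega_r$. Apply Proposition \ref{prop:weak} to derivatives of $\omega_r(x-\cdot)$ and $\omega_r(y-\cdot)$, and use the Sobolev embedding. For some $M'=M'(d)\ge1$ and all $r<3\theta-t$, this gives
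\[
\|H_F^r-\cK_F^r\|_{C^2(B_t\times B_t)}\prec r^{-M'}\e^{\frac d2+1}.
\]
Fix $r:=\e^{1/(M'+1)}$ for the rest of the proof. Together with \eqref{eq:K} we obtain
\begin{equation}\label{eq:Hr}
\|H_F^r-\cK_F\|_{C^2(B_t\times B_t)}\prec r\e^{\frac d2}.
\end{equation}

Suppose that \eqref{eq:Hsup} holds, for all $F$ and $t$, with an exponent $\beta$ in place of $\frac d2$. This is the case for $\beta=0$. By \eqref{eq:AH} and the interior H\"older estimate in each variable, $\|H_F\|_{C^\alpha(B_t\times B_t)}\prec\e^\beta$ for all $F$ and $t$, where $\alpha=\alpha(d,\lambda)>0$. Hence
\[
\sup_{B_t\times B_t}|H_F|\le\sup_{B_t\times B_t}|H_F^r|+\sup_{B_t\times B_t}|H_F-H_F^r|\prec\e^{\frac d2}+r^\alpha\e^\beta .
\]
So $\beta$ improves to $\min\{\frac d2,\beta+\frac\alpha{M'+1}\}$, and finitely many rounds give \eqref{eq:Hsup}.

\step2 gradients. Let $F=F_0$. After rescaling, the field to be described is $\nabla w$, where $g$ is supported in $B_\theta$ and
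\[
w(x):=F(A)\nabla\cdot g\,(x)=-\int g\cdot\nabla H_F(x,\cdot).
\]
Compare $w$ with $w'(x):=-\int g\cdot T_rH_F(x,\cdot)$. The functions $Aw$ and $Aw'$ are given by the same formulas with $\mu F$ in place of $F$. Set
\[
\mathcal H:=2\sum_{j=0}^2\sup_{B_{2\theta}\times B_{2\theta}}|H_{\mu^jF}|\prec\e^{\frac d2}.
\]
Lemma \ref{lem:reg} in the variable $y$ gives
\[
\mathsf N(w)\le\cY\mathcal H\|g\|_{1,2},\qquad\mathsf N(w-w')\le\cY r^{\frac14}\mathcal H\|g\|_{1,2}.
\]
The same lemma in the variable $x$ then gives
\[
\|\nabla w-T_rw'\|_{\infty,2}\le\|\nabla(w-w')\|_{\infty,2}+\|\nabla w'-T_rw'\|_{\infty,2}\le3\cY^2r^{\frac14}\mathcal H\|g\|_{1,2}.
\]
By definition,
\[
T_rw'(x)=-(e_i+\nabla\phi_i(x))\int\partial_{x_i}\partial_{y_k}H_F^r(x,y)\,g(y)\cdot(e_k+\nabla\phi_k(y))\ud y .
\]
We replace $H_F^r$ by $\cK_F$ using \eqref{eq:Hr}. The total remainder $\mathcal R$ then satisfies $\|\mathcal R\|_{\infty,2}\le\mathcal W\|g\|_{1,2}$, with a random variable $\mathcal W\prec r^{1/4}\e^{d/2}$ that does not depend on $g$.

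For rescaled radii $\ell,R\in[\e,\theta]$ and $g$ supported in $B_\ell$ we have $(\fint_{B_R}|\mathcal R|^2)^{1/2}\lesssim\|\mathcal R\|_{\infty,2}$ and $\|g\|_{1,2}\lesssim\ell^d(\fint_{B_\ell}|g|^2)^{1/2}$. Take $\delta=1/(8M'+8)$ in the definition of $\prec$, with its exponent $s$, and let $\gamma:=\min\{\delta,s\}$. Undoing the rescaling gives the proposition. \qed

\subsection{Proof of Proposition \ref{prop:hier}}

Write $c_k(r):=r^k(\e/r)^{d/2}$. Let $b_r^0:=1$ for the smallest $r\in\mathcal D$, and $b_r^0:=0$ otherwise. Suppose that $b_r^k$ and $f_r^{k-1}$ have been constructed and satisfy (i). Define
\begin{align*}
\mathsf s_r&:=f_r^{k-1}-\langle f_r^{k-1}\rangle+\nabla\cdot(aDb_r^k),\\
b_r^{k+1}&:=\int_0^{4r^2}e^{-tA}\mathsf s_r\ud t+\sum_{r'\in\mathcal D,\ r'<r}\int_{r^2}^{4r^2}e^{-tA}\mathsf s_{r'}\ud t .
\end{align*}
These are homogeneous of degree $k+1$. By Lemma \ref{lem:calc}, $b_r^{k+1}$ and its gradient are $r$-local.

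\step1 we claim that, for $r'\le r$ in $\mathcal D$ and $t\in[r^2,4r^2]$,
\begin{equation}\label{eq:piece}
[(e^{-tA}\mathsf s_{r'},\ r\nabla e^{-tA}\mathsf s_{r'})]_r\prec c_k(r)/r .
\end{equation}
For $r'=r$ this is Lemma \ref{lem:calc}, and for $k=0$ it is (I3). Let $k\ge1$ and $r'\le r/2$. The field $e^{-r'^2A}\mathsf s_{r'}$ is $r'$-local and $\prec c_{k-1}(r')$ in $[\,\cdot\,]_{r'}$. It is centered, because it differs from $f_{r'}^{k-1}-\langle f_{r'}^{k-1}\rangle$ by the divergence of a stationary field. Apply Lemma \ref{lem:decay} with $R=r/2$, and then Lemma \ref{lem:calc} for the remaining time, which lies in $[r^2/2,4r^2]$. The resulting bound is
\[
(r'/r)^{d/2}c_{k-1}(r')=r'^{\,k-1}(\e/r)^{d/2}\le c_k(r)/r .
\]

\step2 proof of (i) and (ii). Lemma \ref{lem:calc} for the first term of $b_r^{k+1}$, and \eqref{eq:piece} for the others, give $[(b_r^{k+1},r\nabla b_r^{k+1})]_r\prec c_{k+1}(r)$. This bounds $E_r^k$ and $f_r^k$. The entries of $\curl E_r^k$ are $D_j\partial_ib_r^k-D_i\partial_jb_r^k$, which are bounded by induction. Finally,
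\[
-\nabla\cdot aE_r^k=f_r^{k-1}-\langle f_r^{k-1}\rangle-e^{-4r^2A}\mathsf s_r+\sum_{r'<r}\big(e^{-r^2A}-e^{-4r^2A}\big)\mathsf s_{r'} .
\]
By \eqref{eq:piece} this is $\prec c_k(r)/r$ in $[\,\cdot\,]_r$, which completes (i). The sum over $r$ telescopes and gives (ii) with $\mathfrak e^k=\sum_re^{-4A}\mathsf s_r$. This error is bounded by \eqref{eq:piece} at $r=1$.

\step3 proof of (iii). With $v_i(t):=e^{-tA}\nabla\cdot ae_i$ we have $b^1=D_i\int_0^4v_i\ud t$. By (I3), $\nabla\phi_i^>=\int_4^\infty\nabla v_i\ud t$. This field is curl-free, and $-\nabla\cdot a\nabla\phi_i^>=v_i(4)$ is $\prec\e^{d/2}$ in $[\,\cdot\,]_1$.

To bound the field itself let $X_t:=[\nabla v_i(t)]_1$. Stationarity and (I3) give $\langle X_t^2\rangle^{1/2}\lesssim\e^{d/2}t^{-1-d/4}$. Since $X_t\le t^{d/4}[\nabla v_i(t)]_{\sqrt t}$, also $\|X_t\|_1\lesssim\e^{d/2}t^{-1}$. For $p\ge2$, the inequality $\langle X_t^p\rangle\le\langle X_t^2\rangle^{1/2}\langle X_t^{2p-2}\rangle^{1/2}$ yields
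\[
\langle X_t^p\rangle^{1/p}\lesssim p\,\e^{d/2}\,t^{-1-d/(4p)} .
\]
Integrating in $t$ gives $\|[\nabla\phi_i^>]_1\|_{1/2}\lesssim\e^{d/2}$. \qed

\subsection{Proof of Proposition \ref{prop:weak}}

Let $z\in\mathbb C\setminus\R$ and $\Lambda:=(1+|z|)^2/|\operatorname{Im}z|$. In this proof $X=O(c)$ means $X\prec c\,\Lambda^M|\zeta|_M|\zeta'|_M$ for some $M=M(d)$, where the factor $|\zeta'|_M$ is omitted if $\zeta'$ does not occur. The operator $R_h:=(A_h-z)^{-1}$ is continuous on Schwartz functions, with bounds polynomial in $\Lambda$. By the spectral theorem, $(A-z)^{-1}$ maps $H^{-1}$ to $H^1$ with norm $\lesssim\Lambda$.

Put $v:=(A-z)^{-1}\zeta$, $v_h:=R_h\zeta$ and $v_h':=R_h\zeta'$. Testing the equations of $v$ and $v_h'$ against each other gives
\begin{equation}\label{eq:dual}
\int\zeta'v=\int\zeta'v_h-\int\nabla v_h'\cdot(a-a_h)\nabla v .
\end{equation}

\step1 a two-scale expansion of $\nabla v$. Summing Proposition \ref{prop:hier}(i) over $r$ and using \eqref{eq:mono}, we get
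\begin{equation}\label{eq:size}
[(b^k,\nabla b^{k+1},E^k,f^k)]_1\prec\e^{\min\{k,d/2\}} .
\end{equation}
Define a deterministic polynomial $\nu$ in $(D,z)$ by
\[
\sum_{k=0}^{d-1}\langle f^k\rangle=D\cdot a_hD+z+\nu .
\]
All monomials of $\nu$ have degree at least two. By \eqref{eq:size} and Proposition \ref{prop:hier}(iii), its coefficients are $\prec\e$. Set
\[
U:=\sum_{j=0}^d(\nu R_h)^jv_h,\qquad W:=\sum_{k=0}^{d+1}b^kU,\qquad\mathcal E:=\sum_{k=0}^dE^kU,\qquad\mathcal G:=Db^{d+1}U .
\]
Then $\nabla W=\mathcal E+\mathcal G$ and $(A_h-z-\nu)U=\zeta-(\nu R_h)^{d+1}\zeta$. By Proposition \ref{prop:hier}(ii),
\[
-\nabla\cdot a\mathcal E-zW=\sum_{k=0}^d\big(f^{k-1}-\langle f^{k-1}\rangle-\mathfrak e^k-f^k\big)U-zb^{d+1}U=\zeta-\mathcal S,
\]
where
\[
\mathcal S:=(\nu R_h)^{d+1}\zeta+\Big(f^d+zb^{d+1}+\sum_{k=0}^d\mathfrak e^k\Big)U .
\]
For any field $f$ we have $\|f\,\partial^\alpha U\|_{L^2}\le[f]_1|\partial^\alpha U|_d$. So \eqref{eq:size} and the bound on $\mathfrak e^k$ give $\|\mathcal S\|_{L^2}+\|\mathcal G\|_{H^1}=O(\e^{d/2})$.

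The difference $w:=v-W$ solves $(A-z)w=\mathcal S+\nabla\cdot a\mathcal G$, whence $\|w\|_{H^1}=O(\e^{d/2})$. The field $E:=\nabla v-\mathcal E=\nabla w+\mathcal G$ satisfies $\curl E=\curl\mathcal G$ and $-\nabla\cdot aE=zw+\mathcal S$. Thus
\begin{equation}\label{eq:E}
[\nabla v-\mathcal E]_1^*=O(\e^{\frac d2}).
\end{equation}

\step2 expansion of the resolvent. By \eqref{eq:E} and Lemma \ref{lem:cancel}(b), replacing $\nabla v$ by $\mathcal E$ in \eqref{eq:dual} costs $O(\e^{d/2+1})$. We treat the terms of $\mathcal E$ in turn.

For $k=0$ we use Proposition \ref{prop:hier}(iii). The part with $\nabla\phi_i^>$ is $O(\e^{d/2+1})$, by Lemma \ref{lem:cancel}(b). The other part is $\int\nabla v_h'\cdot\Xi\nabla U$. The Schwartz seminorms of $U-v_h$ that occur are $O(\e)$, so by (I2) we may replace $U$ by $v_h$ at the cost $O(\e^{d/2+1})$.

For $k\ge1$ we apply Lemma \ref{lem:cancel}(c) to each $E_r^k$. Replacing $(a-a_h)E^k$ by its expectation then costs
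\[
\sum_{r\in\mathcal D}O\big(\e\,r^{\frac d2-1}\cdot r^k(\e/r)^{\frac d2}\big)=O(\e^{\frac d2+1}).
\]
Altogether,
\begin{equation}\label{eq:res}
\int\zeta'(A-z)^{-1}\zeta=\int\zeta'(R_h+\mathcal M)\zeta-\int\nabla R_h\zeta'\cdot\Xi\,\nabla R_h\zeta+O(\e^{\frac d2+1}),
\end{equation}
with the deterministic Fourier multiplier
\[
\mathcal M:=\sum_{k=1}^d\sum_{j=0}^dR_h^2\;D\cdot\langle(a-a_h)E^k\rangle\,(\nu R_h)^j .
\]
Give $R_h$ degree $-2$. Every term of $\nu R_h$ has degree at least zero, and $D\cdot\langle(a-a_h)E^k\rangle$ has degree $k+2\ge3$. So every term of $\mathcal M$ has degree at least $-1$. The substitution $z=A_h-R_h^{-1}$ preserves degrees. Hence $\mathcal M$ is a finite linear combination, with coefficients independent of $z$, of operators
\begin{equation}\label{eq:mon}
\partial^\alpha R_h^{j+1},\qquad j\in\Z,\quad|\alpha|>2j .
\end{equation}

\step3 integration in $z$. We use the Helffer--Sj\"ostrand formula \cite[Section 2.2]{D}. Let $\chi\in C_c^\infty(-1,1)$ equal one near zero, let $N$ be large, and put
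\[
\tilde F(\mu+i\tau):=\chi(\tau)\sum_{k\le N}F^{(k)}(\mu)\frac{(i\tau)^k}{k!}.
\]
Then $\Lambda^M\bar\partial\tilde F$ is integrable on $\mathbb C$, and $F(\mu)=\frac1\pi\int\bar\partial\tilde F(z)(\mu-z)^{-1}\ud^2z$. Integration against $\frac1\pi\bar\partial\tilde F$ turns
\begin{itemize}
\item $(\mu-z)^{-j-1}$ into $\frac{(-1)^j}{j!}F^{(j)}(\mu)$ if $j\ge0$, and into $0$ if $j<0$;
\item $(\mu-z)^{-1}(\mu'-z)^{-1}$ into $-F[\mu,\mu']$.
\end{itemize}
Integrate \eqref{eq:res} in this way. The left side becomes $\int\zeta'F(A)\zeta$. Any two points of the supports of $\zeta$ and $\zeta'$ are less than $6\theta$ apart. By Lemma \ref{lem:shell}, $R_h$ therefore contributes $c_F\int\zeta'\int\zeta$, and each operator in \eqref{eq:mon} contributes zero. The term with $\Xi$ becomes $\iint\zeta'(x)\cK_F(x,y)\zeta(y)$; here Lemma \ref{lem:Gamma} justifies the use of Fubini's theorem. The error integrates to $\prec\e^{d/2+1}|\zeta|_M|\zeta'|_M$. \qed

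\subsection{Proof of Lemma \ref{lem:calc}}

Let $n(\tau):=m(\tau^2)$, and let $\chi\in C_c^\infty(-1,1)$ be even and equal to one near zero. Define $n_{\le j}$ by $\hat n_{\le j}=\chi(2^{-j}\cdot)\hat n$. This is a mollification of $n$ at scale $2^{-j}$ by a Schwartz kernel whose moments of positive order all vanish. By Taylor's formula, $|n-n_{\le j}|\lesssim2^{-Nj}(1+\tau^2)^{-1}$ for every $N$.

Put $n_0:=n_{\le0}$ and $n_j:=n_{\le j}-n_{\le j-1}$, and let $\mathcal T=\sum_j\mathcal T_j$ be the corresponding decomposition. By the spectral theorem and ellipticity, $\|\mathcal T_j\|_{L^2\to L^2}\lesssim2^{-Nj}$. Moreover
\[
n_j(r'\sqrt A)=\frac1{2\pi}\int_{-2^j}^{2^j}\hat n_j(t)\cos(tr'\sqrt A)\ud t .
\]
By finite speed of propagation, $\mathcal T_j(f,g)$ on an open set depends only on $(a,f,g)$ in its $2^jr$-neighborhood. Over such distances the weight in $[\,\cdot\,]_r$ changes by a factor $\lesssim2^{2dj}$. Summing over cubes of side $2^jr$ gives
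\[
[\mathcal T_j(f,g)]_r\lesssim2^{-(N-d)j}[(f,g)]_r,
\]
which proves the bound. If $(f',g')$ is a strictly local approximation of $(f,g)$, then $\sum_{2^j\le\e^{-\delta}}\mathcal T_j(f',g')$ is one of $\mathcal T(f,g)$. \qed

\subsection{Proof of Lemma \ref{lem:cancel}}

We begin with (b). By (I1), $(a-a_h)e_i=\nabla\cdot\sigma_i-a\nabla\phi_i$. Since $a$ and $a_h$ are symmetric and $\sigma_i$ is skew, integration by parts gives, for a scalar test function $\eta$,
\[
\int\eta\,e_i\cdot(a-a_h)E=\int\phi_i\,(\nabla\eta\cdot aE+\eta\,\nabla\cdot aE)-\int\sigma_{ijk}\Big(\partial_k\eta\,E_j+\frac\eta2(\partial_kE_j-\partial_jE_k)\Big).
\]
Hence $|\int\zeta_R\cdot(a-a_h)E|\lesssim R^{-1}[(\phi,\sigma)]_R[E]_R^*$. By (I1), $[(\phi,\sigma)]_R\prec\e$.

For (a) and (c), take a smooth partition of unity $\chi((\cdot-y)/r)$, $y\in r\Z^d$, with compactly supported $\chi$. It splits the uncentered integral as $\sum_yX_y$. We have $X_y\prec c_y$, where
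\[
c_y=(r/R)^d(1+|y|/R)^{-2d}\ \text{ in case (a)},\qquad c_y=(\e/r)\,r^d(1+|y|)^{-2d}\ \text{ in case (c)}.
\]
The first bound follows from the Cauchy--Schwarz inequality, the second from (b) at scale $r$; both use stationarity.

Now replace $f$ or $E$ by a strictly $C\e^{-\delta}r$-local approximation. For any given $N$ we can arrange that this changes $X_y$ by $\prec\e^Nc_y$. So the new variables obey the same bounds, and the change of the sum is negligible. The new variables fall into $C\e^{-\delta d}$ families of independent variables. By \eqref{eq:MZ}, the centered sum is $\prec\e^{-\delta d}(\sum_yc_y^2)^{1/2}$. As $\delta$ is arbitrary, (a) and (c) follow. \qed

\subsection{Proof of Lemma \ref{lem:decay}}

\step1 there is $\beta=\beta(d)>0$ such that
\begin{equation}\label{eq:onestep}
[e^{-R^2A}f]_R\prec(r/R)^{\frac d2}+(\e/R)^\beta .
\end{equation}
Let $v(t):=e^{-tA}f$, $T:=R^2$ and $\tau:=\vartheta^2T$, with $\vartheta\in(0,\frac12]$ to be chosen. By Lemma \ref{lem:calc}, $[(v,\sqrt t\,\nabla v,tAv)(t)]_R\prec1$ for $t\le T$. Duhamel's formula gives
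\[
e^{-\tau A_h}v(T)=e^{-(T+\tau)A_h}f+\int_0^Te^{-(T+\tau-t)A_h}\nabla\cdot(a-a_h)\nabla v(t)\ud t .
\]
By \eqref{eq:mono} it suffices to estimate this stationary field at the origin. The first term is $\prec(r/R)^{d/2}$ by Lemma \ref{lem:cancel}(a).

For $t\le\tau$ the integrand is $\prec R^{-1}t^{-1/2}$, which integrates to $2\vartheta$. For $t\ge\tau$, the kernel of $e^{-(T+\tau-t)A_h}\nabla\cdot$ has the form $R^{-1}\zeta_R$ with $|\zeta|_{2d}\lesssim\vartheta^{-C}$, and $[\nabla v(t)]_R^*\prec\vartheta^{-2}R^{-1}$. By Lemma \ref{lem:cancel}(b), this range contributes $\prec\vartheta^{-C-2}\e/R$.

Writing increments of $v(T)$ as integrals of its gradient and using stationarity, we also have $[v(T)-e^{-\tau A_h}v(T)]_R\prec\sqrt\tau/R=\vartheta$. The choice $\vartheta=\frac12(\e/R)^{1/(C+3)}$ proves \eqref{eq:onestep}.

\step2 iteration. If $R/r\le(r/\e)^{2\beta/d}$, the first term in \eqref{eq:onestep} dominates, so the lemma holds. In general, fix $\delta>0$ and let $r_0:=\e^{-\delta}r$ and $r_{j+1}:=\e^{-2\beta\delta/d}r_j$. We claim that
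\[
[e^{-R^2A}f]_R\prec\e^{-\delta d/2}(r/R)^{d/2}\qquad\text{for }r\le R\le\min\{r_j,1\}.
\]
For $j=0$ this follows from Lemma \ref{lem:calc}. Assume it for some $j$ with $r_j\le1$. The field $e^{-r_j^2A}f$ is centered and $r_j$-local. For $r_j\le R\le2r_j$ we use Lemma \ref{lem:calc} again. For $2r_j\le R\le r_{j+1}$ we apply the case already proved to this field, with the scales $r_j$ and $(R^2-r_j^2)^{1/2}$. This is allowed because $r_j/\e\ge\e^{-\delta}$.

The number of steps needed to reach scale one depends only on $\delta$ and $d$. As $\delta$ is arbitrary, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:reg}}

For the center $x$ of a cube $\square$ let $r_x:=\e(\sqrt d+r_*(x/\e))$, and put
\[
\mathcal Z:=\max_x\Big(\frac{r_x}\e+\frac r\e\,|\omega_r*\nabla\phi(x)|\Big).
\]
By (I4), (I1) and stationarity, $\mathcal Z\prec1$ and $\|e_i+\nabla\phi_i\|_{\infty,2}\lesssim\mathcal Z^{d/2}$. We prove the lemma with $\cY=C\mathcal Z^C$. Fix a cube and let all balls be centered at its center $x$. Assume $\mathsf N(w)=1$, so that $\int_{B_{\theta/2}}|\nabla w|^2\lesssim1$ by Caccioppoli's inequality.

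If $r_x>r$, then $\mathcal Z\ge\e^{-1/2}$. In this case the trivial bounds $\fint_\square|\nabla w|^2\lesssim\e^{-d}$ and $|\omega_r*\nabla w|\lesssim1/r$ suffice.

Let $r_x\le r$. For $r_x\le R\le R'$ and any $v\in H^1(B_{R'})$,
\begin{equation}\label{eq:lip}
\Big(\fint_{B_R}|\nabla v|^2\Big)^{\frac12}\lesssim\Big(\fint_{B_{R'}}|\nabla v|^2\Big)^{\frac12}+R'\sup_{B_{R'}}|Av| .
\end{equation}
Indeed, let $v_j\in H_0^1(B_{2^{-j}R'})$ solve $Av_j=Av$. The root mean square of $\nabla v_j$ is $\lesssim2^{-j}R'\sup|Av|$. Apply the Lipschitz estimate of (I4) to the $a$-harmonic functions $v-v_0$ and $v_j-v_{j+1}$, and sum down to the scale $R$.

With $R'=\theta/2$, \eqref{eq:lip} gives $\fint_{B_R}|\nabla w|^2\lesssim1$ for $r_x\le R\le\theta/2$. This implies the bound on $\|\nabla w\|_{\infty,2}$, and also $|\nabla(\omega_r*\nabla w)|\lesssim1/r$ on $\square$.

Next let $w_0\in H_0^1(B_{\sqrt r})$ solve $Aw_0=Aw$. Apply \eqref{eq:lip} to $w_0$, and the excess decay of (I4) to $w-w_0$. We find $\xi\in\R^d$ with $|\xi|\lesssim1$ such that
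\begin{equation}\label{eq:exc}
\Big(\fint_{B_R}|\nabla w-\xi_i(e_i+\nabla\phi_i)|^2\Big)^{\frac12}\lesssim\sqrt r+\Big(\frac R{\sqrt r}\Big)^{\frac12}\lesssim r^{\frac14}\qquad\text{for }r_x\le R\le r .
\end{equation}
The case $R=r$ shows that $|\omega_r*\nabla w-\xi|\lesssim r^{1/4}+\mathcal Z\e/r\lesssim\mathcal Zr^{1/4}$, first at $x$ and then on all of $\square$. Combined with the case $R=r_x$, this gives
\[
\Big(\fint_\square|\nabla w-T_rw|^2\Big)^{\frac12}\lesssim\mathcal Z^{\frac d2+1}r^{\frac14},
\]
as required. \qed

\appendix
\section{The Stochastic Norm}\label{app:norm}

We use the following standard facts. If $\|X\|_s\le1$, then $|X|\ge t$ has probability at most $C\exp(-t^s/C)$. H\"older's inequality gives $\|XY\|_s\lesssim\|X\|_{s_1}\|Y\|_{s_2}$ for $\frac1s=\frac1{s_1}+\frac1{s_2}$. Using moments of order at least $\log(2n)$, one finds
\[
\Big\|\max_{i\le n}|X_i|\Big\|_s\lesssim\log^{1/s}(2n)\max_i\|X_i\|_s .
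\]
For independent centered $X_i$, the Marcinkiewicz--Zygmund inequality, whose constant in $L^p$ is $O(\sqrt p)$, gives
\begin{equation}\label{eq:MZ}
\Big\|\sum_iX_i\Big\|_{s'}\lesssim\Big(\sum_i\|X_i\|_s^2\Big)^{\frac12},\qquad\frac1{s'}=\frac1s+\frac12 .
\end{equation}

\section{Results Quoted from Stochastic Homogenization}\label{app:input}

The following hold for $d\ge2$ and every stationary ensemble of unit range, in the original units. The exponent $s<2$ is arbitrary, and constants depend only on $d,\lambda,s$.

\medskip\noindent\textbf{(I1) Correctors} \cite[Lemma 1]{GNO}, \cite[Corollary 2]{GO}. There are functions $\phi_i$ and skew-symmetric fields $\sigma_i$, with centered stationary gradients, such that $a(e_i+\nabla\phi_i)=a_he_i+\nabla\cdot\sigma_i$. Here $(\nabla\cdot\sigma_i)_j=\partial_k\sigma_{ijk}$. After subtracting random constants,
\[
\Big\|\Big(\fint_{B_1(x)}|(\phi,\sigma)|^2\Big)^{\frac12}\Big\|_s\lesssim\log^{\frac12}(2+|x|).
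\]

\medskip\noindent\textbf{(I2) The commutator} \cite[Corollary 1 and Theorem 2]{GO}. For $L\ge1$ and a matrix-valued Schwartz function $\zeta$,
\[
\Big\|\int\zeta:\Xi(L\,\cdot)\Big\|_s\lesssim L^{-\frac d2}|\zeta|_{2d}.
\]
As $L\to\infty$, $L^{d/2}\int\zeta:\Xi(L\,\cdot)$ converges in law, and hence with all moments, to a centered Gaussian of variance $\int\zeta:\cQ\zeta$.

The bound is stated in \cite{GO} for Gaussian averages: $\|e^{t\Delta}\Xi(0)\|_s\lesssim t^{-d/4}$ for $t\ge1$. This extends to $t<1$ by the Cauchy--Schwarz inequality and (I4). The form above then follows from the identity
\[
\zeta=\sum_{k<d}\frac1{k!}\,e^{\Delta}(-\Delta)^k\zeta+\frac1{(d-1)!}\int_0^1t^{d-1}e^{t\Delta}(-\Delta)^d\zeta\ud t .
\]

\medskip\noindent\textbf{(I3) Semigroup decay} \cite[Corollary 4]{GO}, \cite[Theorem 9.1]{AKM}; see also \cite[Section 4.2]{LOW}. The fields $v_i(t):=e^{-tA}\nabla\cdot ae_i$ satisfy $\nabla\phi_i=\int_0^\infty\nabla v_i\ud t$ and
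\[
\Big\|\Big(\fint_{B_{\sqrt t}}\big|(\sqrt t\,v_i(t),\ t\nabla v_i(t))\big|^2\Big)^{\frac12}\Big\|_s\lesssim t^{-\frac d4}\qquad\text{for }t\ge1.
\]

\medskip\noindent\textbf{(I4) Large-scale regularity} \cite[Theorem 1]{GNO}, \cite[Corollary 6]{GO}. There is a stationary field $r_*\ge1$ with $\|r_*^{d/2}\|_s\lesssim1$ and the following properties, where $r_*=r_*(0)$. For $r\ge r_*$ and $\xi\in\R^d$, the average $\fint_{B_r}|\xi_i(e_i+\nabla\phi_i)|^2$ is comparable to $|\xi|^2$. If $w$ is $a$-harmonic in $B_R$ with $R\ge r_*$, and $\fint_{B_R}|\nabla w|^2\le1$, then there is $\xi$ with $|\xi|\lesssim1$ such that
\[
\fint_{B_r}|\nabla w|^2\lesssim1,\qquad\fint_{B_r}|\nabla w-\xi_i(e_i+\nabla\phi_i)|^2\lesssim\frac rR\qquad\text{for all }r\in[r_*,R].
\]
These are the Lipschitz estimate and the excess decay. In \cite{GNO} the vector $\xi$ may depend on $r$. Comparing consecutive dyadic radii shows that the vector for $r=r_*$ serves for all $r$.

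\end{document}
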